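\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,euscript,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheo}{Theorem}
\numberwithin{equation}{section}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\def\s{{\rm s}}
\def\u{{\rm u}}
\def\sW{\mathscr{W}}
\def\bR{\mathbb{R}}
\def\cH{\EuScript{H}}
\def\cI{\EuScript{I}}
\def\cL{\EuScript{L}}
\def\cR{\EuScript{R}}

\begin{document}

\title[Lyapunov level sets in horocycles]{Lyapunov level sets in horocycles\\ of rank 1 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short geometric proof of Gelfert's theorem that, on a non-Anosov rank 1 surface, each Lyapunov exponent between zero and the Liouville exponent occurs on a set of full Hausdorff dimension in unstable manifolds. The proof does not need expansivity.
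\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $M$ is a smooth closed connected Riemannian surface with curvature $K\le0$ and negative Euler characteristic, and $(g^t)_{t\in\bR}$ is its geodesic flow on $T^1M$. For $\alpha\ge0$ we are interested in the size of
\[
\cL^+(\alpha)\eqdef\{v\in T^1M\colon v\text{ is forward regular with Lyapunov exponents }0,\pm\alpha\}
\]
and of its backward counterpart $\cL^-(\alpha)$. Let $\cH$ be the set of vectors along whose geodesics $K$ vanishes identically. Its complement $\cR$, the set of rank 1 vectors, is open and dense~\cite{Bal:82}. By Pesin~\cite{Pes:77}, the Liouville measure restricted to $\cR$ is ergodic and has a positive exponent, denoted by $\alpha_1$. (That $\cR$ has full measure was shown recently in~\cite{RodRodWu:26}; we do not use this.) We write $\sW^\u_\varepsilon(v)$ and $\sW^\s_\varepsilon(v)$ for the local unstable and stable manifolds of size $\varepsilon$ at $v$.

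\begin{mtheo}\label{main}
Assume that the geodesic flow is not Anosov and let $\alpha\in[0,\alpha_1]$. Then $\cL^-(\alpha)\cap\cL^+(\alpha)\ne\varnothing$, and for all $v$ in the dense set $\cR$ and all $\varepsilon>0$ we have
\[
\dim_{\rm H}\big(\cL^+(\alpha)\cap\sW^\u_\varepsilon(v)\big)
=\dim_{\rm H}\big(\cL^-(\alpha)\cap\sW^\s_\varepsilon(v)\big)=1.
\]
If the flow is expansive, this holds for all $v\in T^1M$.
\end{mtheo}

For expansive flows and a dense set of vectors $v$, this is the main theorem of Gelfert~\cite{Gel:18}. Her proof builds on work of Burns and Gelfert~\cite{BurGel:14}, who treat $\alpha>0$ by exhausting the flow with basic sets and applying Katok's horseshoe theorem and the thermodynamic formalism. Park and Wang~\cite{ParWan:21} carry that method over to surfaces without focal points. To reach $\alpha=0$, the proof in~\cite{Gel:18} codes all these basic sets over common cross sections and interpolates between their equilibrium states by a bridging measure.

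We use none of these tools or results, and we treat all $\alpha$ by one construction. Fix a large length $\ell$. Since triangles in the universal cover are thin, an unstable arc of length $\ell$ can shadow any given geodesic in at least one of its two directions. Shadowing a flat geodesic lets time pass with almost no expansion. Shadowing the Liouville typical geodesics through one point for time $T$ gives about $e^{\alpha_1T}$ subarcs, each expanded by about $e^{\alpha_1T}$; we count them by area in polar coordinates. Both moves lose only a subexponential factor in length. Alternating them in the right proportion yields a Cantor set of dimension one with exponent $\alpha$.

Several ingredients have precedents. Concatenating ever longer orbit blocks to reach the exponent zero is the method of Gelfert and Rams~\cite{GelRam:09} and of Johansson, Jordan, \"Oberg, and Pollicott~\cite{JohJorObePol:10} for parabolic interval maps. Lemma~\ref{lem:dist} is a uniform version of the flat strip argument by which~\cite{BurGel:14} shows that exponents are constant on stable leaves. Counting orbits by volume in the universal cover goes back to Manning~\cite{Man:79} and Freire and Ma\~n\'e~\cite{FreMan:82}. Keeping two directions available, so that one of them continues a given path, is a familiar device for hyperbolic groups; compare Bishop and Jones~\cite{BisJon:97}. We do not address the conjecture in~\cite{BurGel:14,Gel:18} that $\cL^-(0)\cap\cL^+(0)$ has dimension three.

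Section~\ref{s:level} lists the classical facts that we rely on and expresses exponents as time averages. Section~\ref{s:sub} describes the two moves, and Section~\ref{s:proof} iterates them to prove Theorem~\ref{main}.

\section{Level sets and time averages}\label{s:level}

Let $u(v)$ be the geodesic curvature of the unstable horocycle of $v$ at its footpoint, and put
\[
a(v,t)\eqdef\int_0^tu(g^sv)\,ds,\qquad
\chi(v)\eqdef\lim_{t\to\infty}\frac{a(v,t)}t,
\]
the latter whenever the limit exists. We will recognize members of the level sets by the following criterion, which is proved in Section~\ref{ss:lyap}.

\begin{proposition}\label{pro:level}
If $\chi(v)=\alpha$, then $v\in\cL^+(\alpha)$ and $-v\in\cL^-(\alpha)$.
\end{proposition}

\subsection{Geometry}

We work in the universal cover $X$ of $M$, with distance $d$, and keep the same notation for lifted objects. The geodesic with initial vector $v$ is $\gamma_v$, and $v^\pm=\gamma_v(\pm\infty)$ are its endpoints in the ideal boundary. Fix $\kappa>0$ with $K\ge-\kappa^2$. The following facts are classical; see~\cite{Bal:95} for background.

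\smallskip\noindent\textbf{(G1) Convexity and flat strips}~\cite{EbeONe:73}\textbf{.}
For unit vectors $v,w$, the function $t\mapsto d(\gamma_v(t),\gamma_w(t))$ is convex. If it is bounded on $\bR$, then either $w=g^sv$ for some $s$, or the two geodesics bound a flat strip and so $v,w\in\cH$.

\smallskip\noindent\textbf{(G2) Horocycles}~\cite{Ebe:73,HeiImH:77}\textbf{.}
The function $u$ is continuous, $0\le u\le\kappa$, and $t\mapsto e^{a(v,t)}$ solves the Jacobi equation
\begin{equation}\label{eq:jacobi}
y''(t)+K(\gamma_v(t))\,y(t)=0.
\end{equation}
The unstable leaf $\sW^\u(v)$ is the outward unit normal field of a $C^2$ horocycle centered at $v^-$, and $g^t\sW^\u(v)=\sW^\u(g^tv)$. Parametrize it as $s\mapsto w_s$ by arc length on the horocycle, with $w_0=v$. The geodesics $\gamma_{w_s}$ are exactly those issuing from $v^-$, and $(s,t)\mapsto\gamma_{w_s}(t)$ is a $C^1$ diffeomorphism $\bR^2\to X$ in which the metric reads
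\begin{equation}\label{eq:metric}
dt^2+e^{2a(w_s,t)}ds^2.
\end{equation}

\smallskip\noindent\textbf{(G3) Thin triangles.}
Any two distinct ideal points are joined by a geodesic. There is $\delta>0$ such that each side of an ideal triangle lies within distance $\delta$ of the union of the other two. Both statements pass from the hyperbolic plane to $X$ by Morse's lemma~\cite{Mor:24}, because $M$ also carries a metric of curvature $-1$.

\smallskip\noindent\textbf{(G4) Eberlein's criterion}~\cite{Ebe:73}\textbf{.}
The flow is Anosov if and only if $\cH=\varnothing$.

\smallskip
From now on we assume $\cH\ne\varnothing$. For $v\in\cH$ the function $e^{a(v,\cdot)}$ is affine and positive on $\bR$, so $a(v,\cdot)=0$. For $v\in\cR$ it is convex, nondecreasing, and nonconstant, so $a(v,t)\to\infty$ as $t\to\infty$.

An \emph{arc} is a nondegenerate compact interval $I$ in an unstable leaf of $T^1X$. Its length $|I|$ is measured on the horocycle. By~\eqref{eq:metric},
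\begin{equation}\label{eq:length}
|g^tI|=\int_Ie^{a(w,t)}\,dw,
\end{equation}
which is nondecreasing in $t$. Since $s\mapsto w_s$ projects to a $C^1$ immersion into $T^1M$, Hausdorff dimension in a leaf can be computed with this length.

\subsection{Lyapunov exponents}\label{ss:lyap}

The flow preserves volume, so a vector is forward regular precisely when its forward exponents, counted with multiplicity, add up to zero.

\begin{proof}[Proof of Proposition~\ref{pro:level}]
The flow direction has exponent $0$. On its orthogonal complement, $dg^t_v$ is the map $(y(0),y'(0))\mapsto(y(t),y'(t))$ for solutions of~\eqref{eq:jacobi}. Writing $a(t)=a(v,t)$, these solutions are
\begin{equation}\label{eq:solutions}
y(t)=e^{a(t)}\Big(b+c\int_0^te^{-2a(s)}\,ds\Big),\qquad b,c\in\bR.
\end{equation}
As $y'=uy+ce^{-a}$, the norm of $(y,y')$ is comparable to $|y|+|c|e^{-a}$. If $\alpha=0$, every nonzero solution therefore has exponent $0$. If $\alpha>0$, the solutions $e^{a(t)}$ and $e^{a(t)}\int_t^\infty e^{-2a(s)}ds$ have exponents $\alpha$ and $-\alpha$. Hence $v\in\cL^+(\alpha)$. Finally, the flip $v\mapsto-v$ is an isometry that conjugates $g^t$ to $g^{-t}$.
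\end{proof}

The next lemma selects the geodesics that we will shadow.

\begin{lemma}\label{lem:models}
For $\beta\in\{0,\alpha_1\}$ there are $p\in M$ and a nonempty compact set $Z=-Z\subset T^1_pM$ on which $a(z,t)/t\to\beta$ uniformly as $t\to\infty$. For $\beta=\alpha_1$, the set $Z$ has positive angular measure.
\end{lemma}

\begin{proof}
For $\beta=0$ take $Z=\{z,-z\}$ with $z\in\cH$. Let $\beta=\alpha_1$. By Birkhoff's theorem $\chi$ exists almost everywhere, and by Proposition~\ref{pro:level} it equals $\alpha_1$ almost everywhere on $\cR$. The flip preserves $\cR$ and the Liouville measure, so $\{z\colon\chi(z)=\chi(-z)=\alpha_1\}$ has positive measure. By Fubini's theorem it meets some circle $T^1_pM$ in positive angular measure. Egorov's theorem gives a compact subset $Z_0$ of this intersection, of positive measure, on which both limits are uniform. Take $Z=Z_0\cup-Z_0$.
\end{proof}

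\subsection{Tempered distortion}

\begin{lemma}\label{lem:dist}
Given $r>0$, let $\omega_r(T)$ be the supremum of $|a(v,T)-a(w,T)|$ over all $v,w\in T^1X$ with $d(\gamma_v(t),\gamma_w(t))\le r$ for $0\le t\le T$. Then $\omega_r(T)=o(T)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Fix $\tau>0$. If $d(\gamma_v(t),\gamma_w(t))\le r$ for all $t\in\bR$, then by (G1) either $w=g^sv$ with $|s|\le r$ or $v,w\in\cH$. In both cases $|a(v,\tau)-a(w,\tau)|\le\kappa r$. It follows that for some $n\ge\tau$,
\[
d(\gamma_v(t),\gamma_w(t))\le r\ \text{ for }|t|\le n
\quad\Longrightarrow\quad
|a(v,\tau)-a(w,\tau)|\le\kappa r+1.
\]
Otherwise we could move counterexamples with $n\to\infty$ into a compact set by deck transformations and pass to a limit.

Now cut $[0,T]$ into intervals of length $\tau$. The implication applies to each interval that starts in $[n,T-n]$, and the rest of $[0,T]$ has length at most $3n$. Thus $\omega_r(T)\le(\kappa r+1)T/\tau+3\kappa n$. Since $\tau$ was arbitrary, the lemma follows.
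\end{proof}

\section{Subdivision of unstable arcs}\label{s:sub}

With $\delta$ from (G3), put
\[
\Delta\eqdef\delta+\diam M,\qquad \ell\eqdef2\Delta e^{\kappa\Delta}.
\]
We call an arc \emph{standard} if its length is $\ell$. The two moves of our construction are the two cases of the following statement.

\begin{proposition}\label{pro:step}
There is a nondecreasing function $\eta\ge1$ with $\eta(T)=o(T)$ and the following property. For $\beta\in\{0,\alpha_1\}$ and $T\ge0$, every standard arc contains at least $e^{\beta T-\eta(T)}$ arcs $I$ with disjoint interiors such that $g^TI$ is standard and
\[
|a(w,T)-\beta T|\le\eta(T)\quad\text{ for all }w\in I.
\]
\end{proposition}

\subsection{Shadowing}

We say that $w$ \emph{shadows} $z$ if $d(\gamma_w(t),\gamma_z(t))\le\ell$ for all $t\ge0$.

\begin{lemma}\label{lem:shadow}
Let $J$ be a standard arc with midpoint $v$, and let $z\in T^1X$ satisfy $d(\gamma_v(0),\gamma_z(0))\le\diam M$. Then some $w\in J$ shadows $z$ or $-z$.
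\end{lemma}

\begin{proof}
There is a geodesic from $v^-$ to one of the points $z^\pm$ that passes within $\delta$ of $\gamma_z(0)$. Indeed, if $v^-\in\{z^+,z^-\}$ take $\gamma_z$ or its reverse, and otherwise apply (G3) to a triangle with side $\gamma_z$ and third vertex $v^-$. Replacing $z$ by $-z$ if necessary, we may assume that this geodesic ends at $z^+$. By (G2) it is $\gamma_{w_s}$ for some $s$.

In the coordinates~\eqref{eq:metric}, a path of length at most $\Delta$ thus joins $(0,0)$ to some point $(s,t)$. This path stays in the band $|t|\le\Delta$, where $e^a\ge e^{-\kappa\Delta}$. Hence $|s|\le\Delta e^{\kappa\Delta}=\ell/2$, that is, $w_s\in J$. The function $d(\gamma_{w_s}(t),\gamma_z(t))$ is convex and bounded on $[0,\infty)$, so it does not increase. At $t=0$ it is at most $\ell/2+\diam M\le\ell$.
\end{proof}

\subsection{Counting by area}

\begin{proof}[Proof of Proposition~\ref{pro:step}]
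Given $\beta$, fix $Z$ as in Lemma~\ref{lem:models} and put
\[
\omega(T)\eqdef\sup_{z\in Z}|a(z,T)-\beta T|=o(T).
\]
Let $J$ be a standard arc. Lift $Z$ to a point of $X$ within $\diam M$ of the footpoint of the midpoint of $J$. Let $Z'$ be the compact set of those $z\in Z$ that are shadowed by a vector of $J$. Lemma~\ref{lem:shadow} gives $Z=Z'\cup-Z'$. So $Z'$ is nonempty, and its angular measure satisfies $|Z'|\ge|Z|/2$.

Since $|g^TJ|\ge\ell$, we can cover $g^TJ$ by standard subarcs laid end to end, except that the last one may overlap its predecessor. Call their preimages under $g^T$ \emph{pieces}. A piece is \emph{good} if one of its vectors shadows some $z\in Z'$. Let $n\ge1$ be the number of good pieces. For a piece $I$ and $t\le T$ we have $|g^tI|\le\ell$. So if $I$ is good, then all geodesics $\gamma_w$, $w\in I$, stay within $2\ell$ of the corresponding $\gamma_z$ during $[0,T]$. By Lemma~\ref{lem:dist},
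\begin{equation}\label{eq:good}
|a(w,T)-\beta T|\le\omega_{2\ell}(T)+\omega(T)\quad\text{ for all }w\in I.
\end{equation}
For $\beta=0$ one good piece is all that we need.

For $\beta=\alpha_1$ consider the set
\[
\Omega\eqdef\{\gamma_z(t)\colon z\in Z',\ T+1\le t\le T+2\}\subset X.
\]
It is covered by $n$ balls of radius $2\ell+2$, one centered on the horocycle of $g^TI$ for each good piece $I$. Hence $\area\Omega\le nV$, where $V$ is the maximal area of such a ball in $X$. In polar coordinates the area element is $y_z(t)\,dt\,dz$, where $y_z$ is the solution~\eqref{eq:solutions} along $\gamma_z$ with $b=0$ and $c=1$. For $t\ge T+1$ we have
\[
y_z(t)\ge e^{a(z,T)}\int_0^1e^{-2\kappa s}\,ds\ge e^{\alpha_1T-\omega(T)-2\kappa}.
\]
Therefore
\begin{equation}\label{eq:count}
nV\ge\area\Omega\ge\tfrac12|Z|\,e^{\alpha_1T-\omega(T)-2\kappa}.
\end{equation}
If two good pieces overlap, discard one of them; at least $n/2$ remain.

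The error terms in~\eqref{eq:good} and~\eqref{eq:count} do not depend on $J$, are locally bounded in $T$, and are $o(T)$. So a single function $\eta$ as in the statement dominates them for both values of $\beta$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

Iterating Proposition~\ref{pro:step} will give the following.

\begin{proposition}\label{pro:cantor}
For each $\alpha\in[0,\alpha_1]$, every standard arc contains a set $L$ of Hausdorff dimension $1$ on which $\chi=\alpha$.
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose an arc $I$ that contains a lift of $v$ and projects into $\sW^\u_\varepsilon(v)$. If $v\in\cR$, then $I$ meets $\cR$. The same is true for every $v$ when the flow is expansive. Indeed, if $I\subset\cH$, then by~\eqref{eq:metric} its geodesics fill a flat strip, and a thin substrip gives uncountably many orbits that stay close for all time.

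On the nonempty open subset $I\cap\cR$ of $I$ we have $a(w,t)\to\infty$. So $|g^tI|\to\infty$ by~\eqref{eq:length} and monotone convergence, and some $g^tI$ contains a standard arc. Take $L$ in this arc as in Proposition~\ref{pro:cantor}. Then $g^{-t}L\subset I$ has dimension $1$ and lies in $\cL^+(\alpha)$ by Proposition~\ref{pro:level}. As $\sW^\u_\varepsilon(v)$ lies in a $C^1$ curve, the unstable assertion follows. The flip turns it into the stable one.

It remains to find a vector in $\cL^-(\alpha)\cap\cL^+(\alpha)$. For $\alpha=0$ any vector of $\cH$ will do. For $\alpha>0$ take distinct $w_1,w_2\in L$. They lie on different geodesics with the same backward endpoint and are not in $\cH$, so $w_1^+\ne w_2^+$ by (G1). By (G3) there is $w$ with $w^-=w_1^+$ and $w^+=w_2^+$. Lemma~\ref{lem:dist} gives $\chi(-w)=\chi(w_1)=\alpha$ and $\chi(w)=\chi(w_2)=\alpha$, and Proposition~\ref{pro:level} applies.
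\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:cantor}]
Stage $k$ of the construction lasts for time $k$. A fraction $\theta_k$ of it is spent on the move $\beta=\alpha_1$ and the rest on the move $\beta=0$.

\smallskip\noindent\textbf{Choice of the proportions.}
For $k\ge1$ let
\[
\theta_k\eqdef\min\Big\{1,\ \frac\alpha{\alpha_1}+\sup_{j\ge k}\sqrt{\eta(j)/j}\Big\},
\qquad b_k\eqdef\alpha_1k\theta_k.
\]
The sequence $\theta_k$ is nonincreasing with limit $\alpha/\alpha_1$. The square root, which matters only for $\alpha=0$, ensures that $\eta(k)/b_k\to0$; in particular $b_k\to\infty$. Put
\[
t_k\eqdef\sum_{j\le k}j,\qquad B_k\eqdef\sum_{j\le k}b_j,\qquad E_k\eqdef\sum_{j\le k}\eta(j).
\]
Then
\begin{equation}\label{eq:limits}
\frac{B_k}{t_k}\to\alpha,\qquad\frac{E_k}{B_k}\to0,\qquad\frac{B_{k+1}}{B_k}\to1.
\end{equation}
The last limit holds because $B_k\ge\alpha_1\theta_{k+1}t_k=kb_{k+1}/2$.

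\smallskip\noindent\textbf{The Cantor set.}
Apply Proposition~\ref{pro:step} to a standard arc with $(\beta,T)=(\alpha_1,k\theta_k)$. Then apply it with $(\beta,T)=(0,k-k\theta_k)$ to each resulting standard arc $g^{k\theta_k}I$, keeping one subarc in each. This shows that every standard arc contains $N_k\eqdef\lceil e^{b_k-\eta(k)}\rceil$ arcs $I$ with disjoint interiors such that $g^kI$ is standard and $|a(\cdot,k)-b_k|\le2\eta(k)$ on $I$.

Starting from the given arc and doing this for $k=1,2,\ldots$ in turn, we obtain families $\cI_k$ of $N_1\cdots N_k$ subarcs with disjoint interiors. Each $I\in\cI_k$ contains $N_{k+1}$ arcs of $\cI_{k+1}$, the arc $g^{t_k}I$ is standard, and
\begin{equation}\label{eq:sum}
|a(w,t_k)-B_k|\le2E_k\quad\text{ for all }w\in I.
\end{equation}
Let $L\eqdef\bigcap_k\bigcup_{I\in\cI_k}I$. For $w\in L$, \eqref{eq:limits} and~\eqref{eq:sum} give $a(w,t_k)/t_k\to\alpha$. Since $a(w,\cdot)$ is nondecreasing and $t_{k+1}/t_k\to1$, we get $\chi(w)=\alpha$.

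\smallskip\noindent\textbf{Its dimension.}
By~\eqref{eq:length} and~\eqref{eq:sum}, every $I\in\cI_k$ satisfies
\[
r_k\eqdef\ell e^{-B_k-2E_k}\le|I|\le\ell e^{-B_k+2E_k},
\]
and both bounds tend to $0$. Choose a nested sequence of arcs $I_k\in\cI_k$ at random, uniformly at each step, and let $\mu$ be the distribution of its limit point in $L$. An arc $U$ with $r_{k+1}<|U|\le r_k$ meets at most three arcs of $\cI_k$, so
\[
\mu(U)\le\frac3{N_1\cdots N_k}\le3e^{-B_k+E_k}.
\]
Given $\sigma\in(0,1)$, by~\eqref{eq:limits} the right side is at most $r_{k+1}^\sigma$ for large $k$. Hence $\mu(U)\le|U|^\sigma$ for all sufficiently short arcs $U$. Any cover of $L$ by such arcs $U_i$ thus has $\sum_i|U_i|^\sigma\ge\mu(L)=1$. So $\dim_{\rm H}L\ge\sigma$ for all $\sigma<1$, and $\dim_{\rm H}L=1$.
\end{proof}

\end{document}
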